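# A short proof of small data scattering for quadratic derivative Schrödinger systems with null structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Katayama and Sunagawa proved small data global existence and scattering for a mass-resonant system of quadratic derivative Schrödinger equations on $\mathbb R^2$ under a null condition. We prove their theorem by a single contraction argument, using only the Leibniz rule, Sobolev's inequality and the Hermite basis. The proof lowers the required regularity from $\Sigma^7$ to $\Sigma^4$ and gives scattering with no loss of regularity.

## 1. Introduction

Let $m_1,m_2,m_3$ be non-zero real numbers with $m_3=m_1+m_2$. For a $\mathbb C^3$-valued function $u$, and for $j=1,2,3$ respectively, put

$$
(u_j',u_j'')=(\overline{u_2},u_3),\ (u_3,\overline{u_1}),\ (u_1,u_2),
$$

$$
(m_j',m_j'')=(-m_2,m_3),\ (m_3,-m_1),\ (m_1,m_2).
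$$

Primes never denote derivatives. Note that $m_j'+m_j''=m_j$. We consider, on $\mathbb R^d$, the system

$$
\Big(i\partial_t+\frac{\Delta}{2m_j}\Big)u_j=\sum_{|\alpha|,|\beta|\le1}C_{j,\alpha,\beta}\,(\partial^\alpha u_j')(\partial^\beta u_j''),\qquad u(0)=\varphi, \tag{1}
$$

with complex constants $C_{j,\alpha,\beta}$. The *null condition* of [IKS] says that the three polynomials

$$
p_j(\xi)=\sum_{|\alpha|,|\beta|\le1}C_{j,\alpha,\beta}\,(im_j'\xi)^\alpha(im_j''\xi)^\beta
$$

vanish identically. Let $U_m(t)=e^{it\Delta/2m}$. For integers $k\ge0$, let $\Sigma^k$ be the space with norm

$$
\|f\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta f\|_{L^2}.
$$

This norm is equivalent to the one in [IKS]. In particular, $\|\cdot\|_0$ is the $L^2$ norm.

**Theorem 1.** *Let $d=2$, let $s\ge4$ be an integer, and assume the null condition. There are $\varepsilon_0,C>0$ such that, if $\varepsilon:=\|\varphi\|_s\le\varepsilon_0$, then (1) has a unique solution $u\in C([0,\infty);\Sigma^s)$. Moreover, there is $\varphi^+\in\Sigma^s$ such that, for $j=1,2,3$,*

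$$
\sup_{t\ge0}\|U_{m_j}(-t)u_j(t)\|_s\le C\varepsilon,\qquad
\lim_{t\to\infty}\|U_{m_j}(-t)u_j(t)-\varphi_j^+\|_s=0 .
$$

A few more lines give the corresponding results without the null condition.

**Theorem 2.** *Let $d\ge2$, let $s\ge[d/2]+3$ be an integer, and do not assume the null condition.*

*(a) If $d\ge3$, the conclusions of Theorem 1 hold.*

*(b) If $d=2$, there are $\varepsilon_0,\omega>0$ such that, for $0<\varepsilon=\|\varphi\|_s\le\varepsilon_0$, the system (1) has a unique solution in $C([0,e^{\omega/\varepsilon}];\Sigma^s)$.*

### Previous results

The main theorem of Ikeda, Katayama and Sunagawa [IKS, Theorem 2.3] gives the existence and uniqueness in Theorem 1 for $s\ge7$, with scattering in $\Sigma^{s-1}$. Their bound for the top-order norm is $C\varepsilon(1+t)^{C\varepsilon}$. Their Theorems 2.5 and 2.6 are the analogues of Theorem 2, for $s\ge2[d/2]+5$.

Their proof has four parts:

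- a classification of the null forms, with commutation and decay estimates;
- a local smoothing estimate, built from Hilbert transforms and fractional commutator estimates, which overcomes the loss of derivatives;
- a local existence theory by parabolic regularization and compactness, with a separate argument for continuity in time;
- a bootstrap on two levels of regularity.

Sakoda and Sunagawa [SS] extended global existence to a larger class of systems, which allows long-range interactions. They use the same smoothing estimate, and data with eleven derivatives. For null-form nonlinearities in dimensions $d\ge3$, Ikeda, Kishimoto and Okamoto [IKO] proved small data scattering in scale-critical unweighted Sobolev spaces. I know of no earlier proof of the two-dimensional theorem of [IKS] that avoids the smoothing estimate.

### What is new

The main contribution is the proof, which replaces all four parts above by two observations.

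1. **The null condition makes the problem local in time.** The lens transform maps $0\le t<\infty$ to $0\le\theta<\pi/2$. The transformed equation has exactly one term that is singular at $\pi/2$, and its coefficient is $p_j$.
2. **The Duhamel integral of a product gains a full derivative.** The mass $m_j'+m_j''$ of a product differs from the mass of each factor. As a result, the terms that lose a derivative are, up to harmless errors, the Schrödinger operator applied to a product of lower order.

Ordinary Picard iteration then converges on the closed interval $[0,\pi/2]$, and scattering is continuity at the endpoint. The range $s\ge4$, the uniform top-order bound and the convergence in $\Sigma^s$ improve on [IKS] at no extra cost.

The underlying tools are classical. The lens transform goes back to Niederer [N]; see Carles [Ca] and Tao [T] for its use in nonlinear problems. Exploiting a null condition by conformal compactification is Christodoulou's idea for wave equations [Ch]. The second observation is a normal form in the sense of Shatah [Sh], here carried out with differential operators only. For the related Colin–Colin system, the role of distinct dispersion coefficients in the local theory appears in Hirayama [H], and modified energies are used in [HKO]. No result of these papers is used below.

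Sections 2–5 prove Theorem 1. Sections 2–4 are written for any $d\ge2$, since this costs nothing.

## 2. Standard facts and notation

Implicit constants may depend on the dimension, the masses, the regularity indices and the coefficients in (1). They never depend on the time $T\in(0,\pi/2]$ introduced below.

By the Sobolev and Hölder inequalities,

$$
\|fg\|_0\lesssim\|f\|_q\|g\|_r\qquad\text{if } q,r\ge0,\quad q+r>d/2. \tag{2}
$$

For $d=2$ this uses only $H^2\subset L^\infty$ and $H^1\subset L^4$. By (2) and the Leibniz rule, $\Sigma^k$ is an algebra for $k>d/2$.

For $m\ne0$ and $y\in\mathbb R^d$, set

$$
H_m=\Delta-m^2|y|^2,\qquad \mathcal L_m=i\partial_\theta+\frac{H_m}{2m},\qquad W_m(\theta)=e^{i\theta H_m/2m}.
$$

Direct computation gives

$$
[\mathcal L_m,\partial_a]=my_a,\qquad [\mathcal L_m,y_a]=\partial_a/m. \tag{3}
$$

The scaled Hermite functions $h_\nu$, $\nu\in\mathbb Z_{\ge0}^d$, form an orthonormal basis of $L^2$ with $H_mh_\nu=-|m|(2|\nu|+d)h_\nu$. The operators $|m|y_a\pm\partial_a$ shift this basis, with weights $\sqrt{2|m|\nu_a}$ and $\sqrt{2|m|(\nu_a+1)}$. Hence

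$$
\|f\|_k^2\simeq\sum_\nu(1+|\nu|)^k|\langle f,h_\nu\rangle|^2 .
$$

It follows that $W_m$ is a bounded, strongly continuous group on each $\Sigma^k$, and that

$$
\|f\|_2\lesssim\|H_mf\|_0 . \tag{4}
$$

All space-time norms are taken over $0\le\theta\le T$. Put

$$
D_mh(\theta)=-i\int_0^\theta W_m(\theta-\sigma)h(\sigma)\,d\sigma .
$$

Duhamel's formula $w=W_mw(0)+D_m\mathcal L_mw$ gives

$$
\|w\|_{L^\infty\Sigma^k}\lesssim\|w(0)\|_k+\|\mathcal L_mw\|_{L^1\Sigma^k}. \tag{5}
$$

For $k\ge1$, let $X_m^k$ be the Banach space of all $f\in C([0,T];\Sigma^k)$ with $\mathcal L_mf\in L^1\Sigma^{k-1}$, normed by

$$
\|f\|_{X_m^k}=\|f\|_{L^\infty\Sigma^k}+\|\mathcal L_mf\|_{L^1\Sigma^{k-1}} .
$$

Complex conjugation is an isometry from $X_m^k$ to $X_{-m}^k$, because $\mathcal L_{-m}\overline f=-\overline{\mathcal L_mf}$.

## 3. The lens transform

For $0\le\theta<\pi/2$ write $t=\tan\theta$ and $c=\cos\theta$, and define

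$$
(\Lambda_mu)(\theta,y)=c^{-d/2}e^{-imt|y|^2/2}\,u(t,y/c).
$$

At a fixed time this is a dilation followed by multiplication by a quadratic phase. It is therefore an isomorphism of $\Sigma^k$, equal to the identity at $\theta=0$. Both it and its inverse are strongly continuous in $\theta\in[0,\pi/2)$.

For $v=\Lambda_mu$, the chain rule gives

$$
\begin{aligned}
\Lambda_m(\nabla u)&=(c\nabla+im\,y\sin\theta)\,v,\\
c^{-2}\Lambda_m(\Delta u)&=\big[\Delta+2imt\,(y\cdot\nabla+\tfrac d2)-m^2t^2|y|^2\big]v,\\
c^{-2}\Lambda_m(i\partial_tu)&=\big[i\partial_\theta-it\,(y\cdot\nabla+\tfrac d2)+\tfrac m2(t^2-1)|y|^2\big]v .
\end{aligned}
$$

Hence

$$
\mathcal L_m\Lambda_mu=c^{-2}\Lambda_m\Big(i\partial_t+\frac\Delta{2m}\Big)u .
$$

In particular, $\Lambda_m$ maps the free solution $U_m(t)\psi$ to $W_m(\theta)\psi$. Since $\Lambda_m$ acts on each time slice separately, this means that for every $u$

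$$
U_m(-t)u(t)=W_m(-\theta)v(\theta). \tag{6}
$$

We also have $\Lambda_{-m}\overline u=\overline{\Lambda_mu}$ and $\Lambda_{m+n}(u\tilde u)=c^{d/2}(\Lambda_mu)(\Lambda_n\tilde u)$. So for $v_j=\Lambda_{m_j}u_j$, the system (1) is equivalent to $v(0)=\varphi$ and

$$
\mathcal L_{m_j}v_j=c^{\frac d2-2}\sum_{|\alpha|,|\beta|\le1}C_{j,\alpha,\beta}\,\big[(c\nabla+im_j'y\sin\theta)^\alpha v_j'\big]\big[(c\nabla+im_j''y\sin\theta)^\beta v_j''\big].
$$

Expand the sum. The terms containing no derivative add up to $p_j(y\sin\theta)v_j'v_j''$, and every other term carries a factor $c$. Thus

$$
\mathcal L_{m_j}v_j=c^{\frac d2-2}\,p_j(y\sin\theta)\,v_j'v_j''+c^{\frac d2-1}N_j(v,v), \tag{7}
$$

where $N_j(v,\tilde v)$ is a linear combination, with constant coefficients, of terms

$$
b(\theta)\,(Av_j')(B\tilde v_j''),\qquad b\in\{1,\cos,\sin\},\quad A,B\in\{1,\partial_1,\dots,\partial_d,y_1,\dots,y_d\}. \tag{8}
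$$

Under the hypotheses of Theorem 1, equation (7) is simply $\mathcal L_{m_j}v_j=N_j(v,v)$. Its coefficients are smooth on the closed interval $[0,\pi/2]$.

## 4. The Duhamel integral of a product gains a derivative

**Proposition.** *Let $m$, $n$ and $m+n$ be non-zero, and let $k>d/2+1$ be an integer. If $f\in X_m^k$ and $g\in X_n^k$, then $w=D_{m+n}(fg)$ belongs to $X_{m+n}^{k+1}$, and*

$$
\|w\|_{X_{m+n}^{k+1}}\lesssim\|f\|_{X_m^k}\|g\|_{X_n^k}.
$$

*Proof.* Truncation of the Hermite expansion commutes with $\mathcal L_m$, so the truncations of $f$ converge to $f$ in $X_m^k$. The same holds for $g$ in $X_n^k$. By bilinearity, it therefore suffices to prove the estimate when $f$ and $g$ are finite sums of Hermite functions with absolutely continuous coefficients. Then $w\in C^1([0,T];\Sigma^r)$ for every $r$, and all the computations below are legitimate.

Normalize $\|f\|_{X_m^k}=\|g\|_{X_n^k}=1$. Since $\Sigma^k$ is an algebra, $\|\mathcal L_{m+n}w\|_{L^1\Sigma^k}\lesssim1$. It remains to show that $\|w\|_{L^\infty\Sigma^{k+1}}\lesssim1$.

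**Step 1: commuting operators.** For a mass $\mu$ and $1\le a\le d$, let

$$
\Gamma_a=\cos\theta\,\partial_a+i\mu y_a\sin\theta,\qquad
\Gamma_{d+a}=\sin\theta\,\partial_a-i\mu y_a\cos\theta .
$$

For a word $I=(l_1,\dots,l_r)$ of length $|I|=r$, write $f_I=\Gamma_{l_1}\cdots\Gamma_{l_r}f$. We omit the mass from $\Gamma_l$, $H$ and $\mathcal L$. It is $m$ when they act on $f_I$, $n$ on $g_I$, and $m+n$ on products and on $w_I$.

By (3), each $\Gamma_l$ commutes with $\mathcal L$. Because the masses add,

$$
\Gamma_l(fg)=(\Gamma_lf)g+f\,\Gamma_lg .
$$

Because the pair $(\Gamma_a,\Gamma_{d+a})$ is obtained from $(\partial_a,i\mu y_a)$ by an orthogonal matrix, we have, uniformly in $\theta$,

$$
H=\sum_{l=1}^{2d}\Gamma_l^2,\qquad \|f\|_r\simeq\sum_{|I|\le r}\|f_I\|_0 .
$$

Since $k-1>d/2$, inequality (2) gives

$$
\|f_Jg_K\|_{L^\infty L^2}\lesssim1\qquad\text{if } |J|,|K|\le k\ \text{ and }\ |J|+|K|\le k+1. \tag{9}
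$$

Write $P\equiv Q$ if $\|P-Q\|_{L^1L^2}\lesssim1$.

**Step 2: the two bad terms.** Fix $I$ with $|I|\le k-1$. Then $\mathcal L(Hw_I)=H\big((fg)_I\big)$, and at most $k+1$ operators $\Gamma_l$ act on $fg$ in each term on the right. Distribute them by the Leibniz rule. Unless they all fall on the same factor, (9) applies. Therefore

$$
\mathcal L(Hw_I)\equiv(Hf_I)\,g+f\,Hg_I . \tag{10}
$$

**Step 3: removing them.** From $\mathcal L_\mu=i\partial_\theta+\frac1{2\mu}\sum_l\Gamma_l^2$ and the Leibniz rule,

$$
\begin{aligned}
\mathcal L(f_Ig)={}&(\mathcal Lf)_I\,g+f_I\,\mathcal Lg+\frac1{m+n}\sum_l(\Gamma_lf_I)(\Gamma_lg)\\
&-\frac{m}{2n(m+n)}\,f_I\,Hg-\frac{n}{2m(m+n)}\,(Hf_I)\,g .
\end{aligned}
$$

The first two terms are $\equiv0$ by (2), with $(q,r)=(0,k)$ and $(1,k-1)$ respectively, because $\mathcal Lf$ and $\mathcal Lg$ are bounded in $L^1\Sigma^{k-1}$. The next two are $\equiv0$ by (9). The coefficient of the last term is non-zero. This identity and its mirror image give

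$$
(Hf_I)\,g\equiv-\frac{2m(m+n)}n\,\mathcal L(f_Ig),\qquad
f\,Hg_I\equiv-\frac{2n(m+n)}m\,\mathcal L(fg_I).
$$

By (10), the function

$$
z=Hw_I+2(m+n)\Big(\frac mn\,f_Ig+\frac nm\,fg_I\Big)
$$

therefore satisfies $\mathcal Lz\equiv0$.

By (9), $\|z-Hw_I\|_{L^\infty L^2}\lesssim1$. Since $w(0)=0$, this also gives $\|z(0)\|_0\lesssim1$. So (5) bounds $z$, and hence $Hw_I$, in $L^\infty L^2$. Finally, by (4), at every time

$$
\|w\|_{k+1}\lesssim\sum_{|I|\le k-1}\|w_I\|_2\lesssim\sum_{|I|\le k-1}\|Hw_I\|_0\lesssim1 .\qquad\blacksquare
$$

## 5. Proof of Theorem 1

Let $X(T)=X^s_{m_1}\times X^s_{m_2}\times X^s_{m_3}$ on the interval $[0,T]$.

By (3), the operators $A,B$ in (8) map $X_\mu^s$ boundedly into $X_\mu^{s-1}$. Multiplication by an absolutely continuous function $b$ on $[0,\pi/2]$ is bounded on $X_\mu^{s-1}$, because $[\mathcal L_\mu,b]=i\,\partial_\theta b$ is integrable. So the Proposition applies to each term (8), with $k=s-1\ge3$ and $(m,n)=(m_j',m_j'')$.

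Hence the real-bilinear map $\mathcal B(v,\tilde v)=\big(D_{m_j}N_j(v,\tilde v)\big)_{j=1,2,3}$ satisfies

$$
\|\mathcal B(v,\tilde v)\|_{X(T)}\le M\|v\|_{X(T)}\|\tilde v\|_{X(T)}, \tag{11}
$$

with $M$ independent of $T\le\pi/2$. Equation (7) with $v(0)=\varphi$ reads

$$
v=v^0+\mathcal B(v,v),\qquad v_j^0(\theta)=W_{m_j}(\theta)\varphi_j , \tag{12}
$$

and $\|v^0\|_{X(T)}\le C_0\varepsilon$ for a fixed constant $C_0$. Assume that

$$
8C_0M\varepsilon\le1 . \tag{13}
$$

**Existence.** Take $T=\pi/2$. By (11) and (13), the map $v\mapsto v^0+\mathcal B(v,v)$ sends the closed ball of radius $2C_0\varepsilon$ in $X(T)$ into itself. Its Lipschitz constant there is at most $4C_0M\varepsilon\le\frac12$. Let $v$ be its fixed point. Then $u_j=\Lambda_{m_j}^{-1}v_j$ defines a solution $u\in C([0,\infty);\Sigma^s)$ of (1).

**Scattering.** The function $v$ is continuous in $\Sigma^s$ on the closed interval $[0,\pi/2]$, with norm at most $2C_0\varepsilon$. By (6), $U_{m_j}(-t)u_j(t)=W_{m_j}(-\theta)v_j(\theta)$ is $O(\varepsilon)$ in $\Sigma^s$. As $t\to\infty$, it converges in $\Sigma^s$ to

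$$
\varphi_j^+=W_{m_j}(-\pi/2)\,v_j(\pi/2).
$$

**Uniqueness.** Let $\tilde u\in C([0,t_0];\Sigma^s)$ be any solution of (1), not assumed small. Let $\tilde v$ be its lens transform, defined on $[0,T_0]$ with $T_0=\arctan t_0$. Since $\Sigma^{s-1}$ is an algebra, (7) shows that $\tilde v\in X(T_0)$, and $\tilde v$ solves (12).

The function $\delta(T)=\|\tilde v-v\|_{X(T)}$ is continuous on $(0,T_0]$ and tends to $0$ as $T\to0$. By (11) and (13),

$$
\delta\le M(4C_0\varepsilon+\delta)\,\delta\le\tfrac12\delta+M\delta^2 .
$$

So for each $T$, either $\delta(T)=0$ or $\delta(T)\ge1/(2M)$. By continuity, $\delta$ vanishes identically, and $\tilde u=u$ on $[0,t_0]$. $\blacksquare$

## 6. Proof of Theorem 2

Now $s>d/2+2$, and both terms of (7) are present. The factor $c^{d/2-1}$ is absolutely continuous on $[0,\pi/2]$, so the second term is estimated exactly as in Section 5.

The first term loses no regularity:

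$$
\|p_j(y\sin\theta)fg\|_s\lesssim\|f\|_s\|g\|_s . \tag{14}
$$

Indeed, $\deg p_j\le2$, so it suffices to bound $\|y^\gamma(\partial^\alpha f)(\partial^\beta g)\|_0$ when $|\alpha|+|\beta|\le s$ and $|\alpha|+|\beta|+|\gamma|\le s+2$. Since $s+2\le2s$, we can write $\gamma=\gamma'+\gamma''$ with

$$
q=s-|\alpha|-|\gamma'|\ge0,\qquad r=s-|\beta|-|\gamma''|\ge0 .
$$

Then $q+r\ge s-2>d/2$, and (2) applied to $y^{\gamma'}\partial^\alpha f$ and $y^{\gamma''}\partial^\beta g$ proves (14).

Let $\mathcal B$ now denote the bilinear Duhamel term for the whole right side of (7). By (14) and (5), estimate (11) holds on $[0,T]$, and on all shorter intervals, with

$$
M=C\Big(1+\int_0^T(\cos\theta)^{\frac d2-2}\,d\theta\Big).
$$

If $d\ge3$, this is finite for $T=\pi/2$, and the rest of Section 5 applies unchanged. This proves (a).

If $d=2$, take $t_*=e^{\omega/\varepsilon}$ and $T=\arctan t_*$. The integral equals

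$$
\log\Big(t_*+\sqrt{1+t_*^2}\Big)\le1+\omega/\varepsilon .
$$

Hence $M\varepsilon\le C(2\varepsilon+\omega)$, and (13) holds when $\varepsilon_0$ and $\omega$ are small. The existence and uniqueness arguments of Section 5, run on $[0,T]$, prove (b). $\blacksquare$
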